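\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{clm}[thm]{Claim}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\vis}{vis}

\begin{document}

\title{The threshold for biased Walker-Breaker games on $G_{n,p}$}
\author{Claude}
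\date{Autonomous unpublished manuscript}

\begin{abstract}
In an $(m:b)$ Walker-Breaker game, Walker claims the edges of a walk, making $m$ steps per round, while Breaker claims $b$ edges per round. By results of Clemens, Kirsch and Mogge and of Clemens, Gupta and Mogge, the threshold probability for the $(2:2)$ Hamiltonicity game on $G_{n,p}$ is $n^{-2/3+o(1)}$.

We determine this threshold up to a constant factor, for all fixed biases $m\geq 2$ and $b\geq 1$. For both the connectivity game and the Hamiltonicity game it has order $n^{-1}(n^b\ln n)^{1/(m(b+1))}$. In the $(2:2)$ case this is $n^{-2/3}(\ln n)^{1/6}$.
\end{abstract}

\maketitle

\section{Introduction}

An $(m:b)$ \emph{Maker-Breaker game} is specified by a finite \emph{board} and a family of its subsets, the \emph{winning sets}. In every round Maker takes up to $m$ free elements of the board and Breaker takes up to $b$. Maker wins if she eventually owns a whole winning set, and Breaker wins otherwise. See~\cite{HKSSbook} for an introduction to these games.

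Our board is the edge set of the binomial random graph $G\sim G_{n,p}$. Extra edges never harm Maker, so one asks for the \emph{threshold probability} at which she starts to win asymptotically almost surely (a.a.s.), that is, with probability tending to $1$ as $n\to\infty$.

\medskip

{\bf Connectivity and Hamiltonicity.} In the \emph{connectivity game} the winning sets are the spanning trees, and in the \emph{Hamiltonicity game} they are the Hamilton cycles. On $K_n$, the largest $b$ for which Maker wins the $(1:b)$ version of either game is $(1+o(1))n/\ln n$, by work of Chv\'atal and Erd\H{o}s~\cite{CE}, Gebauer and Szab\'o~\cite{GS} and Krivelevich~\cite{K}. On $G_{n,p}$, both $(1:1)$ games have threshold $(1+o(1))\ln n/n$, as shown by Stojakovi\'c and Szab\'o~\cite{SS} and by Hefetz, Krivelevich, Stojakovi\'c and Szab\'o~\cite{HKSS}.

\medskip

{\bf Restricting Maker's moves.} London and Pluh\'ar~\cite{LP} considered a Maker, now called \emph{Connector}, whose graph must be connected at all times. Espig, Frieze, Krivelevich and Pegden~\cite{EFKP} introduced the more restricted player \emph{Walker}. She chooses a starting vertex, and a \emph{step} takes her from her current position along an edge that is free or already hers. In the first case she claims the edge. In the $(m:b)$ game a move of Walker consists of $m$ steps.

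For $m=1$, Breaker can keep Walker away from a vertex by always claiming the edge that joins it to her position. For $m=2$, Forcan and Mikala\v{c}ki~\cite{FM} answered two questions of Clemens and Tran~\cite{CT} by showing that Walker builds a Hamilton cycle of $K_n$ even against a bias of order $n/\ln n$. On random boards the restriction costs her much more. Part (a) below is due to Clemens, Kirsch and Mogge~\cite{CKM}, who proved it for Connector, and part (b) to Clemens, Gupta and Mogge~\cite{CGM}.

\begin{thm}[\cite{CKM,CGM}]\label{thm:old}
Fix $\eps>0$ and consider the $(2:2)$ Walker-Breaker game on $G\sim G_{n,p}$.
\begin{enumerate}
\item[(a)] If $p\leq n^{-2/3-\eps}$, then a.a.s.\ Breaker can isolate a vertex in Walker's graph.
\item[(b)] If $p\geq n^{-2/3+\eps}$, then a.a.s.\ Walker can claim a Hamilton cycle.
\end{enumerate}
\end{thm}

Other biases are mentioned in~\cite{CGM} as work in progress, with the remark that Breaker's side needs new ideas. We know of no later result on these thresholds. Here we improve both parts of Theorem~\ref{thm:old} until they differ by a constant factor, and we do so for all fixed biases.

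\begin{thm}\label{thm:main}
For all integers $m\geq 2$ and $b\geq 1$ there are constants $c,C>0$ with the following property. Let
\[
p^*=p^*_{m,b}(n):=\frac1n\big(n^b\ln n\big)^{\frac{1}{m(b+1)}},
\]
and consider the $(m:b)$ Walker-Breaker game on $G\sim G_{n,p}$.
\begin{enumerate}
\item[(a)] If $p\leq cp^*$, then a.a.s.\ Breaker can isolate a vertex in Walker's graph.
\item[(b)] If $p\geq Cp^*$, then a.a.s.\ Walker can claim a Hamilton cycle.
\end{enumerate}
\end{thm}

In particular, the $(2:2)$ connectivity and Hamiltonicity games both have threshold
\[
\Theta\big(n^{-2/3}(\ln n)^{1/6}\big).
\]
The theorem holds whichever player starts. It also holds whether Walker must make exactly $m$ steps per move or may make fewer. Part (b) extends to all locally resilient properties, see Theorem~\ref{thm:general}.

The function $p^*$ has a local meaning. At $p=p^*$ a vertex is an end of about $\ln n$ theta graphs formed by $b+1$ paths of length $m$. Thus $p^*$ is the threshold for an extension statement in the sense of Spencer~\cite{Spencer}. For $p\leq cp^*$ many vertices have no such theta graph, and Breaker can defend one of them.

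Most of the work goes into part (b). From~\cite{CGM} we take the branching structures along which Walker forces her way to a vertex, the scheme of alternating sequences of moves that return to one vertex, and the use of the randomized strategy of Ferber, Krivelevich and Naves~\cite{FKN}. Near $p^*$ there is a new difficulty. Breaker can destroy the theta graphs at a vertex in $O(\ln n)$ moves, while the structures leading to a prescribed vertex have depth of order $\ln\ln n$. The usual box game argument therefore loses a factor $\ln\ln n$. We avoid this loss by letting Walker aim at large sets of endangered vertices, which she reaches faster. Breaker may try to block the fast routes to such sets in advance, and a second auxiliary game prevents this.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} contains the two auxiliary games and the results we quote. In Section~\ref{sec:structures} we define the structures used by Walker and state the Main Technical Lemma. From it we deduce Theorem~\ref{thm:main}(b) in Section~\ref{sec:walker}, and we prove it in Section~\ref{sec:technical}. Theorem~\ref{thm:main}(a) is proved in Section~\ref{sec:breaker}, and Section~\ref{sec:concluding} lists open problems.

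\subsection{Notation}
The biases $m\geq2$ and $b\geq1$ are fixed, $V=[n]$ is the vertex set, and $n$ is large. Implicit constants depend only on $m$ and $b$ unless we say otherwise. For an edge set $F$, the graph $G-F$ arises from $G$ by deleting the edges in $F$. Throughout we put
\[
r=b+1,\qquad \ell=\ln n,\qquad \delta=\frac1{8mr},\qquad d=n^{1/(2m)},\qquad \lambda(p)=\frac{(np)^{mr}}{n^{r-1}}.
\]
Then $\lambda(p^*)=\ell$, and $\lambda(p)\geq1$ implies $(np)^m\geq n^{1-1/r}$ and $np\geq d$. We also use
\[
\tau=\lceil 2\ln \ell\rceil,\qquad J=\lceil\log_2\tau\rceil,\qquad
N_j=2^{\lfloor 2^{-j}\log_2 n\rfloor},\qquad T_j=\lceil \tau/j^3\rceil\qquad (j\in[J]).
\]

\section{Preliminaries}\label{sec:prelim}

Both auxiliary games are played on $V$ in \emph{cycles} $t=1,2,\ldots$, during which elements are deleted. We write $U$ for the current set of undeleted elements; initially $U=V$. Deletions beyond the prescribed ones are always allowed.

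\subsection{A box game with imprecise deletions}

In this variant of the box game of~\cite{CE}, most deletions only hit one of the $N_j$ fullest boxes. The proof follows average loads backwards in time, as in~\cite{GS}. Related averaging arguments are used for cup games, see~\cite{Kuszmaul}.

\begin{lemma}\label{lem:box1}
For every $\beta\geq1$ there is $\gamma>0$ such that the following holds for large $n$ and $\tau\leq K\leq\ell^2$. Every $x\in V$ has a load $h(x)\in[0,K]$, which starts at $0$ and never decreases. The total load grows by at most $\beta\tau$ per cycle. Let $h_t$ be the load at the start of cycle $t$. Suppose that each completed cycle $t$ contained the following deletions, made one after another:
\begin{enumerate}
\item[(i)] one deletion of an element of $U$ maximizing $h_t$, unless $U=\varnothing$;
\item[(ii)] for each $j\in[J]$, $T_j$ deletions of one of the $N_j$ elements of $U$ with the largest values of $h_t$, each skipped only if $|U|<N_j$.
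\end{enumerate}
Then $h(x)\leq\gamma\ell$ for all $x\in U$ at all times.
\end{lemma}

\begin{proof}
Put $B=\beta\tau$ and $N_0=n$. Let $x\in U$ at some moment of cycle $t_0$, and put $S_{t_0}=\{x\}$. For $t=t_0-1,\ldots,1$ we define a set $S_t$ of elements that are undeleted at the start of cycle $t$. Let $\alpha_t$ denote the average of $h_t$ over $S_t$.

Given $S_{t+1}$, let $\sigma=|S_{t+1}|$, and let $\alpha$ be the average of $h_t$ over $S_{t+1}$. Then $\alpha\geq\alpha_{t+1}-B/\sigma$, and $S_{t+1}\subseteq U$ throughout cycle $t$.

If $\sigma<KN_J$, we obtain $S_t$ by adding the element deleted under (i). Its value of $h_t$ is at least $\alpha$, so $\alpha_t\geq\alpha_{t+1}-B/\sigma$. Steps of this kind lose at most $B(1+\ln(KN_J))\leq\beta\ell+O(\beta\tau^2)$ in total, because $N_J\leq n^{1/\tau}$.

Otherwise choose $j\in[J]$ with $KN_j\leq\sigma<KN_{j-1}$, and add the $T_j$ elements deleted under (ii) for this $j$. Let $\theta$ be the $N_j$-th largest value of $h_t$ on $S_{t+1}$. Then $\sigma\alpha\leq N_jK+\sigma\theta$, so $\theta\geq\alpha-1$. Every added element has $h_t\geq\theta$. Since $T_j\leq\sigma$, we get
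\[
\alpha_{t+1}-\alpha_t\leq\frac{B+T_j}{\sigma}\leq 2(\beta j^3+1)\sum_{i=\sigma}^{\sigma+T_j-1}\frac1i .
\]
So the steps with index $j$ lose at most $2(\beta j^3+1)\big(1+\ln(2K)+2^{1-j}\ell\big)$ in total. Summing over $j$ gives $O(\beta\ell+\beta J^4\tau)=O(\beta\ell)$.

As $\alpha_1=0$, we conclude that $h(x)\leq\alpha_{t_0}+B=O(\beta\ell)$.
\end{proof}

\subsection{A box game with overlapping boxes}

In the second game a single element claimed by the opponent may damage many boxes. We only assume that sets are expensive to cut at the start.

\begin{lemma}\label{lem:box2}
Let $E$ be a finite set, $B\geq 1$ and $I=\lfloor\log_2n\rfloor+1$. Suppose that a relation ``$F$ cuts $Y$'' between sets $F\subseteq E$ and nonempty sets $Y\subseteq V$ satisfies:
\begin{enumerate}
\item[(i)] if $F$ cuts $Y$, then so does every superset of $F$;
\item[(ii)] if $F$ cuts two disjoint sets, then it cuts their union;
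\item[(iii)] if $F$ cuts $Y$, then $|F|>2BI^2|Y|$.
\end{enumerate}
During each cycle an opponent adds at most $B$ elements to an initially empty set $F$. At the start of each cycle we may name one element of $V$, which is deleted by the end of that cycle. Then we can ensure that $F$ never cuts a subset of $U$ whose size is a power of $2$.
\end{lemma}

\begin{proof}
The current \emph{cost} of $Y$ is the least size of a set $F'$ such that $F\cup F'$ cuts $Y$, and $\infty$ if there is none. By (i) and (ii), the cost of a disjoint union is at most the sum of the costs. Each element added to $F$ lowers a cost by at most $1$.

For $0\leq i<I$, divide time into \emph{$i$-blocks} of $2^iI$ consecutive cycles. At the start of every $i$-block we choose a set of minimum cost among the $2^i$-subsets of $U$, if there are any. We name its elements in the $2^i$ cycles of the block whose number is congruent to $i$ modulo $I$.

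Suppose that at some moment a set $Y\subseteq U$ of size $2^i$ has cost at most $\theta|Y|$. If this moment lies in the first $i$-block, then the initial cost of $Y$ was at most $(\theta+BI)|Y|$. Otherwise go back to the start of the preceding $i$-block. At that time $Y$ had cost at most $(\theta+2BI)2^i$, and hence so had the set $Y'$ that we chose. All of $Y'$ was deleted by the end of that block, so $Y'\cap Y=\varnothing$. Thus, at that time, $Y\cup Y'$ was a subset of $U$ of size $2^{i+1}$ and cost at most $(\theta+2BI)2^{i+1}$.

If the conclusion fails, we can iterate this argument starting with $\theta=0$. The size can double at most $I-1$ times. So we end with a set $Y$ of initial cost at most $2BI^2|Y|$, contradicting (iii).
\end{proof}

\subsection{Hypergraph matchings}

We use Haxell's extension of Hall's theorem. Criteria of this kind are an established tool for finding disjoint paths, see for instance~\cite{BM}.

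\begin{thm}[Haxell~\cite{Haxell}]\label{thm:haxell}
Let $(\cH_\nu)_{\nu\in A}$ be a finite family of hypergraphs on a common finite ground set, with all edges of size at most $k$. Suppose that for every nonempty $S\subseteq A$ and every set $T$ of at most $(2k-1)(|S|-1)$ ground elements, some edge of $\bigcup_{\nu\in S}\cH_\nu$ avoids $T$. Then there are pairwise disjoint edges $e_\nu\in\cH_\nu$, $\nu\in A$.
\end{thm}

\subsection{Probabilistic tools}

The following inequalities can be found in~\cite[Chapter 2]{JLR}.

\emph{Chernoff.} A binomial variable $X$ with mean $\mu$ satisfies $\Prob(|X-\mu|\geq\eta\mu)\leq2e^{-\eta^2\mu/3}$ for $0<\eta\leq1$, and $\Prob(X\geq k)\leq e^{-k}$ for $k\geq7\mu$.

\emph{Harris.} Increasing functions of $G_{n,p}$ have nonnegative covariance.

\emph{Janson.} Let $X$ count the members of a family of subgraphs of $K_n$ that appear in $G_{n,p}$. Let $\overline\Delta=\sum p^{|E(S)\cup E(S')|}$, summed over ordered pairs of members sharing an edge, including $S=S'$. Then $\Prob(X=0)\leq\exp(-(\Exp X)^2/(2\overline\Delta))$.

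\smallskip

An increasing graph property $\cP$ is \emph{$(q,\eps)$-resilient} if $H\sim G_{n,q}$ a.a.s.\ has the following property: deleting any set of edges that contains at most $\eps\deg_H(v)$ edges at each vertex $v$ leaves a graph in $\cP$.

\begin{thm}[Lee and Sudakov~\cite{LS}]\label{thm:LS}
For every $\eta>0$ there is $C'$ such that, for $q\geq C'\ell/n$, a.a.s.\ every spanning subgraph of $G_{n,q}$ with minimum degree at least $(1/2+\eta)nq$ is Hamiltonian.
\end{thm}

With Chernoff's inequality, this shows that Hamiltonicity is $(q,1/3)$-resilient if $nq/\ell\to\infty$.

\section{Good structures in $G_{n,p}$}\label{sec:structures}

\subsection{Spiders, structures and bundles}

A \emph{leg} is a path with $m$ edges. A \emph{spider} with \emph{head} $v$ and \emph{feet} $(x_1,\ldots,x_r)$ consists of $r$ ordered legs, the $i$-th from $v$ to $x_i$, whose inner vertices are all distinct and are not feet. Feet may coincide. If they all do, the spider is a theta graph.

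\begin{dfn}
Let $X\subseteq V$. A \emph{$0$-structure for $X$} is a single vertex of $X$, which is its \emph{root}. A \emph{$(k+1)$-structure for $X$} with root $v$ consists of a spider with head $v$ and of $r$ $k$-structures for $X$ rooted at its $r$ feet, where these $r+1$ graphs are pairwise edge-disjoint.
\end{dfn}

For $m=b=2$ the graphs $\cS_k$ of~\cite{CGM} are $k$-structures for a single vertex, and the next lemma is proved there for them.

\begin{lemma}\label{lem:structure}
Suppose that Walker stands at the root of a $k$-structure for $X$ containing no edge of Breaker, and that Breaker is to move. Then after $k$ rounds Walker can stand in $X$.
\end{lemma}

\begin{proof}
Let $k\geq1$. Each leg of the top spider forms a branch together with the $(k-1)$-structure at its foot. The $b+1$ branches are edge-disjoint, so Breaker's move misses one of them. Walker walks along its leg, and we use induction.
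\end{proof}

Put $D=b(30m+5)+1$ and $Q=\lfloor\ell\rfloor$.

\begin{dfn}
A \emph{bundle for $X$} of \emph{depth} $k$ and \emph{width} $N$ is a graph together with a \emph{root set} of $N$ vertices, each of which is the root of a $k$-structure for $X$ in this graph. A graph is \emph{$(X,k)$-good} if it contains $D$ pairwise edge-disjoint bundles for $X$, each of depth at most $k$ and width at least $n^{1-2\delta}$.
\end{dfn}

Structures within one bundle may overlap. Any subset of $X$ is the root set of an edgeless bundle of depth $0$.

\subsection{Finding bundles in $G_{n,p}$}

Walker will use a common graph $G^*$ and, for every vertex $x$, \emph{private} graphs $P_1(x),\ldots,P_K(x)$.

\begin{dfn}\label{dfn:cut}
Given such graphs, an edge set $F$ \emph{blocks} a set $X\subseteq V$ if one of the following holds:
\begin{itemize}
\item $|X|=N_j$ for some $j\in[J]$, and $G^*-F$ is not $(X,j+20mr)$-good;
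\item $X=\{x\}$, and there are $Q$ private graphs of $x$ whose union with $G^*-F$ is not $(X,\tau)$-good.
\end{itemize}
We say that $F$ \emph{cuts} a nonempty set $Y$ if $Y$ is a disjoint union of sets blocked by $F$.
\end{dfn}

This relation satisfies conditions (i) and (ii) of Lemma~\ref{lem:box2}.

\begin{lemma}[Main Technical Lemma]\label{lem:technical}
For every $\kappa\geq1$ there is $C>0$ such that the following holds with $K=\lceil\kappa\ell\rceil$. If $p\geq Cp^*$, then $G\sim G_{n,p}$ a.a.s.\ has subgraphs $G^*$ and $P_i(x)$, for $x\in V$ and $i\in[K]$, with these properties.
\begin{enumerate}
\item[(D)] \underline{Disjointness:} These $nK+1$ graphs are pairwise edge-disjoint.
\item[(R)] \underline{Robustness:} If $F\subseteq E(G)$ cuts $Y$, then $|F|>\ell^3|Y|$.
\item[(E)] \underline{Expansion:} If $S,Y\subseteq V$ satisfy $|Y|\geq n^{1-2\delta}$ and $|S|\geq(n-|Y|)/d^{1/2}$, then at least $d^{2/3}|S|$ edges of $G$ have one end in $S$ and the other in $Y$.
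\end{enumerate}
\end{lemma}

Property (D) lets Walker protect the private graphs by Lemma~\ref{lem:box1}. Property (R) lets her protect $G^*$ by Lemma~\ref{lem:box2}. Property (E) takes her to the root of a bundle in a bounded number of rounds.

\section{Walker's strategy}\label{sec:walker}

We prove the following theorem. By Theorem~\ref{thm:LS} it implies Theorem~\ref{thm:main}(b).

\begin{thm}\label{thm:general}
There is $C=C(m,b)$ such that the following holds for every fixed $\eps>0$. Let $p\geq Cp^*$, and let $\cP$ be an increasing property that is $(p/\ln n,\eps)$-resilient. Then a.a.s.\ Walker can claim a graph with property $\cP$ in the $(m:b)$ game on $G\sim G_{n,p}$.
\end{thm}

\subsection{Our setup}

Walker starts at an arbitrary vertex $a$ and always makes exactly $m$ steps. A round is a move of Breaker followed by a move of Walker; if she starts, we pretend that he has passed. In this section $F$ is the current set of Breaker's edges. The main step is to show that Walker can travel quickly to any vertex at any stage of the game.

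\begin{prop}\label{prop:travel}
There are constants $\beta$ and $C$ such that, for $p\geq Cp^*$, a.a.s.\ Walker has a strategy on $G\sim G_{n,p}$ of the following kind. The game is divided into cycles, in each of which Breaker claims at most $B:=\beta\tau$ edges. At the start of a cycle Walker may request any vertex $v$. During that cycle she then begins a move at $v$, and at that moment she may choose and claim any free edge at $v$.
\end{prop}

The constant $\beta$ will come from counting the rounds in a cycle, and this count does not involve $\kappa$. Given $\beta$, take $\gamma$ from Lemma~\ref{lem:box1} and apply Lemma~\ref{lem:technical} with $\kappa=\gamma+1$. This defines $C$ and $K$. We fix $G$ together with subgraphs satisfying (D), (R) and (E).

\subsection{A substrategy}

A \emph{$g$-route} to a vertex $u$ is a walk from $a$ to $u$ in Walker's graph whose length is a multiple of $m$ and at most $gm$.

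\begin{lemma}\label{lem:trip}
Suppose that Walker stands at $a$ and Breaker is to move. Let $g\leq30m$, and let $R$ be a nonempty set of vertices that have $g$-routes. If $|F|\leq d^{1/2}|R|$ and $G-F$ is $(X,k)$-good, then Walker can end a move in $X$ within $g+5+k$ rounds.
\end{lemma}

\begin{proof}
In this proof $F$ denotes Breaker's edge set at the given moment. Put $f=2|F|/d^{2/3}$, so that $f\leq2|R|/d^{1/6}$. For $Y\subseteq V$, let $\partial Y$ be the set of vertices having at least $D$ neighbours in $Y$ in the graph $G-F$. We claim that
\begin{equation}\label{eq:shrink}
n-|\partial Y|\leq\max\big\{(n-|Y|)/d^{1/2},\,f\big\}\qquad\text{if }|Y|\geq n^{1-2\delta}.
\end{equation}
Indeed, at most $D|S|+|F|$ edges join $S=V\setminus\partial Y$ to $Y$. If $|S|\geq(n-|Y|)/d^{1/2}$, then (E) gives $d^{2/3}|S|\leq D|S|+|F|$, and hence $|S|\leq f$.

Let $A_1,\ldots,A_D$ be the root sets of bundles witnessing that $G-F$ is good. Put $Y_1=\bigcap_{i}\partial A_i$ and $Y_{i+1}=\partial Y_i$. By \eqref{eq:shrink} and induction,
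\[
n-|Y_i|\leq D\max\{n/d^{i/2},f\}=o(n).
\]
Since $d^{5m/2}=n^{5/4}$, we get $n-|Y_{5m}|<|R|$. So there is a vertex $u\in R\cap Y_{5m}$.

Walker follows her route to $u$. In the next five moves she steps through $Y_{5m-1},\ldots,Y_1$ and makes one further step. Up to then Breaker claims at most $b(g+5)<D$ new edges. Hence she always finds an edge to the next set, and one of the $D$ bundles still contains no edge of Breaker. With the last step she enters the root set of this bundle. Now Lemma~\ref{lem:structure} applies.
\end{proof}

A \emph{trip to $X$} means following Lemma~\ref{lem:trip} and then returning to $a$ along the same walk. It takes at most $2(30m+5+k)$ rounds, and it gives Walker a $(g+5+k)$-route to the vertex of $X$ that she reaches.

\subsection{Strategy description}

Walker keeps a set $U$, initially $V$, and a list of distinct vertices $y_0=a,y_1,y_2,\ldots$. Put $w=\lceil d^{1/3}\rceil$. In cycle $t$ all her trips use
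\[
R=\{y_0,\ldots,y_{w^g-1}\},\qquad\text{where $g$ is maximal with } w^g\leq\min\{t,n/2\}.
\]
Let $h(x)$ be the number of private graphs of $x$ that contain an edge of Breaker, and let $h_t(x)$ be its value at the start of cycle $t$.

At the start of each cycle Walker names a vertex according to Lemma~\ref{lem:box2}, applied to the relation from Definition~\ref{dfn:cut}. If $U\neq\varnothing$ at that time, she plays all four sequences below. Otherwise she plays only Sequence IV. Each vertex of $U$ reached as the goal of a trip in Sequences II--IV is deleted from $U$.

\smallskip

{\bf Sequence I.} If $t\leq n/2$, she makes a trip to $V\setminus\{y_0,\ldots,y_{t-1}\}$, using bundles of depth $0$. She calls the vertex reached $y_t$.

\smallskip

{\bf Sequence II.} She makes a trip to $\{x\}$, where $x\in U$ maximizes $h_t$. Then, for each $j\in[J]$, she repeats the following $T_j$ times: if $|U|\geq N_j$, she makes a trip to the set of the $N_j$ vertices of $U$ with the largest values of $h_t$.

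\smallskip

{\bf Sequence III.} If the named vertex is still in $U$, she makes a trip to it.

\smallskip

{\bf Sequence IV.} She goes to the requested vertex $v$. If $v\in U$, she does so by a trip. Otherwise she follows the route she obtained when $v$ was deleted. If she wants a free edge at $v$, she spends two moves walking back and forth along it. Then she returns to $a$.

\smallskip

For trips to a single vertex she uses $k=\tau$, and for trips to an $N_j$-set she uses $k=j+20mr$.

\subsection{Strategy discussion}

The number of rounds in a cycle is at most
\[
O(\tau)+\sum_{j\in[J]}T_j\cdot O(j)=O(\tau+J^2)=O(\tau).
\]
We choose $\beta=\beta(m,b)$ so that Breaker claims at most $B=\beta\tau$ edges per cycle. Proposition~\ref{prop:travel} now follows from the next claim.

\begin{clm}[Following the strategy]
Whenever Walker has to make a trip, the assumptions of Lemma~\ref{lem:trip} hold.
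\end{clm}

\begin{proof}
Assume that all earlier trips were possible, and let $t$ be the current cycle. Every cycle that starts with $U\neq\varnothing$ deletes a vertex, so $t\leq n$.

We first check the assumptions on $R$. By induction on $g$, the vertices $y_0,\ldots,y_{w^g-1}$ have $5g$-routes: each of them other than $a$ was reached by Sequence I in a cycle with a smaller value of $g$. Since $w\geq n^{1/(6m)}$, we have $5g\leq30m$. Moreover $|R|=w^g>t/(2w)$, and so
\[
|F|\leq Bt\leq 2Bw|R|\leq d^{1/2}|R|.
\]

It remains to check that $G-F$ is good. In Sequence I this is clear, as the target has at least $n/2$ vertices.

For the other trips we use the two box games. By (D), each edge of Breaker raises $\sum_xh(x)$ by at most $1$. Sequence II makes the deletions required in Lemma~\ref{lem:box1}. Hence every $x\in U$ has at least $K-\gamma\ell\geq Q$ private graphs with no edge of Breaker.

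By (R) and $2B(\log_2n+1)^2\leq\ell^3$, Lemma~\ref{lem:box2} applies as well. The numbers $1,N_1,\ldots,N_J$ are powers of $2$, so $F$ blocks no subset of $U$. For an $N_j$-set $X\subseteq U$ this says that $G^*-F$ is $(X,j+20mr)$-good. For $x\in U$ it shows that the union of $G^*-F$ with $Q$ untouched private graphs of $x$ is $(\{x\},\tau)$-good. In both cases we have found a good subgraph of $G-F$.
\end{proof}

The rest of the argument is the method of Ferber, Krivelevich and Naves~\cite{FKN}, which was applied to Walker in~\cite{CT,FM,CGM}.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Put $q=p/\ell$. Every edge of $G$ carries an independent coin with success probability $1/\ell$. Let $H$ be the graph of successful edges, so that $H\sim G_{n,q}$. Let $\mathcal E$ be the event that all degrees of $H$ lie in $[qn/2,2qn]$ and that $H$ has the property in the definition of resilience. Then $\mathcal E$ holds a.a.s. By Markov's inequality, a.a.s.\ $G$ satisfies $\Prob(\mathcal E\mid G)\geq1/2$. Fix such a graph $G$ to which Proposition~\ref{prop:travel} also applies, and fix a deterministic strategy of Breaker.

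Walker reveals the coins during the game. Call a vertex \emph{active} if it has an edge whose coin is unrevealed. Let $\vis(v)$ be the number of completed cycles in which $v$ was requested. As long as there are active vertices, Walker requests an active vertex $v$ maximizing
\[
\varphi(v)=\exp\big(\deg_F(v)/(8B)-\vis(v)\big).
\]
When she stands at $v$, she reveals the remaining coins at $v$ one by one, stopping at the first success or when none is left. If there is a success on a free edge, she claims it. A successful edge that belongs to Breaker is called \emph{lost}. After at most $n^2$ cycles all coins are revealed, and Walker owns every edge of $H$ that is not lost.

Let $\Phi$ be the sum of $\varphi$ over the active vertices, and let $M$ be its largest term at the start of a cycle. During the cycle Breaker's degrees grow by at most $2B$ in total, which increases $\Phi$ by at most $(e^{1/4}-1)M$. The visit then decreases $\Phi$ by at least $(1-e^{-1})M$. So $\Phi\leq n$ at the start of every cycle.

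Each visit to $v$, except possibly the last one, reveals a new edge of $H$ at $v$. Hence $\vis(v)\leq\deg_H(v)+1$. On the event $\mathcal E$, whenever a coin at $v$ is revealed we therefore have
\[
\deg_F(v)\leq 8B(\vis(v)+\ell)+B\leq 20Bqn .
\]
So on $\mathcal E$, at most $20Bqn$ edges at $v$ belong to Breaker when their coin is revealed. The number of successes among the first $20Bqn$ such coins is stochastically dominated by $\Bin(\lfloor20Bqn\rfloor,1/\ell)$, whose mean is $o(qn)$. It exceeds $\eps qn/2$ with probability at most $e^{-\eps qn/2}=o(1/n)$.

Thus, with probability at least $1/2-o(1)$, the event $\mathcal E$ holds and at most $\eps\deg_H(v)$ edges are lost at each vertex $v$. In this case Walker's graph has property $\cP$ after at most $n^3$ rounds. So Breaker has no winning strategy in the game stopped after $n^3$ rounds. This is a finite game of perfect information, and hence Walker has a winning strategy.
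\end{proof}

\section{Proof of the Main Technical Lemma}\label{sec:technical}

We begin with three claims about spiders. Call a set $\cT\subseteq V^r$ \emph{spread} if every vertex occurs in at most $n^\delta$ of its tuples. Then $|\cT|\leq n^{1+\delta}$. Let $\cS(\cT)$ be the family of spiders in $K_n$ whose tuple of feet lies in $\cT$. A spider has $mr$ edges and $r(m-1)+1$ vertices that are not feet. Note that $n^{r(m-1)+1}p^{mr}=\lambda(p)$.

\begin{clm}\label{clm:overlap}
Let $1\leq\lambda(p)\leq\ell^2$, let $\cT$ be spread, and let $S\in\cS(\cT)$. Then
\[
\sum_{S'\in\cS(\cT):\ E(S')\cap E(S)\neq\varnothing}p^{|E(S')\setminus E(S)|}=O(1).
\]
\end{clm}

\begin{proof}
Write $\lambda=\lambda(p)$. Regard $S'$ as the image of the tree $\Sigma$ formed by $r$ legs with a common head and distinct feet. Let $\Gamma\neq\varnothing$ be the set of edges of $\Sigma$ that are mapped into $S$. There are $O(1)$ choices for $\Gamma$ and for the images of the vertices it covers. So the case $\Gamma=E(\Sigma)$ contributes $O(1)$.

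Now fix $\Gamma\neq E(\Sigma)$. Suppose that the forest $\Gamma$ has $z\geq1$ components and covers $f$ feet and $u$ other vertices. Then $|\Gamma|=u+f-z$. The tuple of feet of $S'$ can be chosen in at most $t_f$ ways, where $t_0=n^{1+\delta}$ and $t_f=n^\delta$ for $f\geq1$. The contribution of $\Gamma$ is therefore at most a constant times
\[
t_f\,n^{r(m-1)+1-u}p^{mr-|\Gamma|}=\lambda\, t_f\,n^{f-z}(np)^{-|\Gamma|}.
\]

If no component contains two feet, then $t_fn^{f-z}\leq n^\delta$, and the expression is at most $\lambda n^\delta/d=o(1)$.

Otherwise some component contains $g\geq2$ feet. It contains the head and $g$ complete legs, so it is the only such component, and $g\leq r-1$. Then $f-z\leq g-1$ and $|\Gamma|\geq mg$. The expression is at most
\[
\lambda n^{\delta}n^{g-1}n^{-g(1-1/r)}\leq\lambda n^{\delta-1/r}=o(1).\qedhere
\]
\end{proof}

\begin{clm}\label{clm:spiders}
There is $c_0=c_0(m,b)\in(0,1)$ such that the following holds. If $\lambda=\lambda(p)$ satisfies $(r+2)\ell/c_0\leq\lambda\leq\ell^2$, then $H\sim G_{n,p}$ a.a.s.\ has this property: for every nonempty spread set $\cT$, every vertex set $Z$ with $|Z|\leq\min\{|\cT|,n/2\}$ and every edge set $F$ with $|F|\leq c_0\lambda|\cT|$, the graph $H-F$ contains a spider from $\cS(\cT)$ with head outside $Z$.
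\end{clm}

\begin{proof}
Fix $\cT$ and $Z$, and put $t=|\cT|$. Let $X$ count the spiders from $\cS(\cT)$ with head outside $Z$ in $G_{n,p/2}$. Then $\Exp X=\Omega(\lambda t)$, and $\overline\Delta=O(\Exp X)$ by Claim~\ref{clm:overlap}. For a suitable $c_0$, Janson's inequality gives $\Prob(X=0)\leq e^{-2c_0\lambda t}$.

We now use a standard thinning argument. Generate $G_{n,p/2}$ by deleting each edge of $H$ with probability $1/2$. Suppose that $H$ has a set $F$ of at most $c_0\lambda t$ edges meeting all the spiders in question. Then with probability at least $2^{-c_0\lambda t}$ all of $F$ is deleted, and so $X=0$. Hence such a set $F$ exists with probability at most
\[
2^{c_0\lambda t}e^{-2c_0\lambda t}\leq n^{-(r+2)t}.
\]
For given $t$ there are at most $n^{rt}(n+1)^t$ pairs $(\cT,Z)$. A union bound finishes the proof.
\end{proof}

\begin{clm}\label{clm:sparse}
Fix $k_0$ and let $\lambda(p)\leq\ell^2$. Then a.a.s., for all $k\leq k_0$, no set of $k$ vertices of $G_{n,p}$ contains all the ends of $rk+1$ edge-disjoint legs.
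\end{clm}

\begin{proof}
We have $n^{m-1}p^m=(\lambda(p)/n)^{1/r}$. So the expected number of such configurations is at most $n^k\big(k^2(\lambda(p)/n)^{1/r}\big)^{rk+1}=n^{-1/r+o(1)}$.
\end{proof}

\subsection{Main proof}

From now on in this section, implicit constants may depend on $\kappa$. Put $L=25$ and $k_1=mr+1$. Choose a constant $C_1$ so large that $\lambda:=C_1\ell$ satisfies
\begin{equation}\label{eq:lambda}
c_0\lambda\geq\max\{(r+2)\ell,\ 2k_1r^LK\}.
\end{equation}
Define $p_1$ by $\lambda(p_1)=\lambda$, and put $C=(L+1)C_1^{1/(mr)}$. If $p\geq Cp^*$, we may assume that $G$ contains a random graph $G_0\sim G_{n,(L+1)p_1}$. Colouring its edges uniformly at random splits $G_0$ into graphs $G_1,\ldots,G_L,G^*$, each distributed as $G_{n,p_1}$. A.a.s.\ each of them satisfies Claim~\ref{clm:spiders}, and $G_0$ satisfies Claim~\ref{clm:sparse} with $k_0=3r^{L+1}+3$. We assume these properties.

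\medskip

\underline{\bf Property (E):} Fix $S$ and $Y$ as in (E), with $|S|=s\geq1$. We have $np\geq d$ and $n^{2\delta}\leq d^{1/4}$. So the number of edges between $S$ and $Y$ is binomial with mean at least $ps|Y|/3\geq d^{3/4}s/3$. It is smaller than $d^{2/3}s$ with probability $\exp(-\Omega(d^{3/4}s))$. There are at most $n^s(n+1)^{sd^{1/2}}$ choices for $S$ and $V\setminus Y$, so (E) holds a.a.s.

\medskip

\underline{\bf Property (D):} The private graphs are the bundles given by the next claim. They use no edge of $G^*$, so (D) follows. Put $M=\lceil K^{L-1}/2\rceil$ and $\mu_i=4k_1r^LK^i$.

\begin{clm}[Private bundles]\label{clm:private}
The graph $G_1\cup\dots\cup G_L$ contains pairwise edge-disjoint graphs $P_j(x)$, for $x\in V$ and $j\in[K]$, such that $P_j(x)$ is a bundle for $\{x\}$ of depth $L$ and width $M$. Moreover, every vertex lies in at most $\mu_L$ of their root sets.
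\end{clm}

\begin{proof}
A \emph{node of level $i\in[L]$} is a tuple $\nu=(x,j,\omega,\xi)$ with $x\in V$, $j\in[K]$, and words $\omega\in[r]^{L-i}$ and $\xi\in[K]^{i-1}$. We call $x$ its \emph{owner}. There are at most $nr^LK^i$ nodes of level $i$.

For $i\geq2$, the \emph{children} of $\nu$ are the nodes $(x,j,\omega1,\xi^-),\ldots,(x,j,\omega r,\xi^-)$, where $\xi^-$ is $\xi$ without its last letter. Thus the nodes of level $i-1$ are partitioned into ordered \emph{sibling groups} of size $r$, and each group is the list of children of exactly $K$ nodes.

Level by level, we assign to every node $\nu$ of level $i$ a spider in $G_i$, whose head we call $\phi(\nu)$. We require the following.
\begin{itemize}
\item The feet are $(x,\ldots,x)$ if $i=1$ and $x$ is the owner. If $i\geq2$, they are the heads of the children of $\nu$.
\item All the spiders are pairwise edge-disjoint.
\item Each vertex is the head of at most $\mu_i$ spiders of level $i$.
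\end{itemize}

We first record a consequence of Claim~\ref{clm:sparse}. Let $\cU$ be a set of at most $3r^{L+1}$ nodes that already have spiders. Suppose that $\cU$ is closed under taking children and has $u\leq3$ owners. Its spiders consist of $r|\cU|$ edge-disjoint legs, whose ends lie in a set of at most $|\phi(\cU)|+u$ vertices. Hence
\[
|\cU|-|\phi(\cU)|\leq u.
\]
A node has at most $r^L$ descendants, including itself. This gives two facts.
\begin{enumerate}
\item[(a)] No three sibling groups have the same tuple of heads. Otherwise their $3r$ nodes and all their descendants form a set $\cU$ with $|\cU|-|\phi(\cU)|\geq2r>3$.
\item[(b)] No three nodes with the same owner have the same head. Otherwise we similarly obtain $|\cU|-|\phi(\cU)|\geq2>1$ with a single owner.
\end{enumerate}

Suppose that the levels below $i$ are done, so that each node of level $i$ has a prescribed tuple of feet. Each tuple is prescribed for at most $r^LK$ nodes. This is clear for $i=1$, and it follows from (a) for $i\geq2$. Each vertex occurs in one prescribed tuple if $i=1$, and in at most $\mu_{i-1}$ of them if $i\geq2$. So the set of prescribed tuples is spread.

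We apply Theorem~\ref{thm:haxell} with ground set $E(G_i)\cup(V\times[\mu_i])$. An edge of $\cH_\nu$ consists of the $mr$ edges of a spider in $G_i$ with the feet prescribed for $\nu$, together with a pair $(v,\sigma)$, where $v$ is its head and $\sigma\in[\mu_i]$. These edges have size $k_1$.

Let $S$ be a nonempty set of nodes of level $i$, and let $T$ be a set of at most $2k_1|S|$ ground elements. The set $\cT$ of tuples prescribed for $S$ has size at least $|S|/(r^LK)$. Put $F=T\cap E(G_i)$, and let $Z$ be the set of vertices $v$ with $\{v\}\times[\mu_i]\subseteq T$. Using \eqref{eq:lambda} we get
\[
|F|\leq 2k_1r^LK|\cT|\leq c_0\lambda|\cT|,\qquad
|Z|\leq\frac{|S|}{2r^LK^i}\leq\min\{|\cT|,n/2\}.
\]
So Claim~\ref{clm:spiders} provides an edge of $\bigcup_{\nu\in S}\cH_\nu$ avoiding $T$. Theorem~\ref{thm:haxell} now completes level $i$.

Finally, let $P_j(x)$ be the union of the spiders of all nodes $(x,j,\omega,\xi)$. There are $K^{L-1}$ such nodes of level $L$, and by (b) they have at least $M$ distinct heads. The descendants of one such node have distinct words $\omega$, so their spiders form an $L$-structure for $\{x\}$. We take $M$ of these heads as the root set.
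\end{proof}

\underline{\bf Property (R):} The next claim widens bundles inside $G^*$. It says that a small edge set cannot obstruct this for many targets at once. Put
\[
k(N)=\lceil\log_r(2\ell/\ln N)\rceil+2/\delta .
\]

\begin{clm}[Widening bundles]\label{clm:grow}
Let $N\geq\ell^{22}$ and $X_1,\ldots,X_s\subseteq V$, where $s\geq1$. Suppose that each target $X_i$ has $Q$ pairwise edge-disjoint bundles of depth $k$ and width $N$ that use no edge of $G^*$, and that all $sQ$ root sets are pairwise disjoint. Let $|F|\leq\ell^7sN$. Then, for some $i$, the union of $G^*-F$ with the $Q$ bundles of $X_i$ is $(X_i,k+k(N))$-good.
\end{clm}

\begin{proof}
Define
\[
W_0=N,\qquad \Delta_i=\min\{W_i^{r-1},\lfloor n^\delta\rfloor\},\qquad W_{i+1}=\lfloor W_i\Delta_i/\ell^{10}\rfloor,
\]
and let $z$ be the first index with $W_z\geq n^{1-2\delta}$. For $i<z$ we have $2W_i\leq W_{i+1}\leq n^{1-\delta}$.

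As long as $\Delta_i=W_i^{r-1}$, we have $W_{i+1}/\ell^{11}\geq(W_i/\ell^{11})^r$. Since $W_0/\ell^{11}\geq\sqrt N$, this phase has at most $\lceil\log_r(2\ell/\ln N)\rceil$ steps. Each later step multiplies $W_i$ by at least $n^{\delta/2}$. Hence $z\leq k(N)$. In particular $r^zD=O(\ell/\ln N)$, and so $r^zD\leq Q$.

Put $v=\min\{sN,n/(8\ell)\}$. As $sN\leq n$, we have $v\geq sN/(8\ell)$. For $i=0,\ldots,z$ we find $s_i\geq v/W_i$ of the targets, each with $r^{z-i}D$ pairwise edge-disjoint bundles of depth $k+i$ and width $W_i$, such that:
\begin{itemize}
\item all their root sets are pairwise disjoint;
\item the bundles of each target lie in the union of its original bundles and $G^*-F$;
\item the bundles of each target together use at most $2mrQW_i$ edges of $G^*$.
\end{itemize}
The case $i=0$ holds by assumption, and the case $i=z$ proves the claim.

For the step from $i$ to $i+1$, keep only
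\[
s'=\min\big\{s_i,\lfloor n/(2\ell W_{i+1})\rfloor\big\}
\]
of the targets. Then $s'W_{i+1}\geq\min\{2s_iW_i,n/(4\ell)\}\geq2v$. Split the bundles of each kept target into groups of $r$.

For a group with root sets $A_1,\ldots,A_r$, choose $W_i\Delta_i$ tuples in $A_1\times\dots\times A_r$ such that every root occurs in exactly $\Delta_i$ of them. To do so, identify each $A_j$ with $\mathbb Z_{W_i}$, choose $\Delta_i$ vectors with first coordinate $0$, and take their translates by all multiples of $(1,\ldots,1)$. Since the root sets are disjoint, the set of all chosen tuples is spread.

Now take a maximal collection of spiders in $G^*-F$ subject to the following conditions. The feet of each spider form a chosen tuple, and each group receives at most $W_{i+1}$ spiders. All heads are distinct. The spiders share no edge with each other or with the current bundles of the kept targets.

Call a target \emph{complete} if each of its groups receives $W_{i+1}$ spiders. Suppose that at least $s'/2$ targets are incomplete. Let $\cT$ consist of the chosen tuples of all groups with fewer than $W_{i+1}$ spiders. Then
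\[
|\cT|\geq\frac{s'W_i\Delta_i}{2}\geq\frac{\ell^{10}s'W_{i+1}}{2}\geq\frac{\ell^9sN}{8}.
\]
The set $Z$ of heads used so far has size at most $s'QW_{i+1}\leq\min\{|\cT|,n/2\}$. The number of edges of $G^*$ that lie in $F$, in the current bundles of the kept targets, or in the new spiders is at most
\[
\ell^7sN+s'\big(2mrQW_i+mrQW_{i+1}\big)\leq\ell^7sN+2mrQs'W_{i+1}\leq|\cT|.
\]
By Claim~\ref{clm:spiders} we can add another spider, contradicting maximality.

So at least $s'/2\geq v/W_{i+1}$ targets are complete. For each of them, merge every group with its spiders, and take the heads as the new root set. The result is a bundle of depth $k+i+1$ and width $W_{i+1}$, because the $r$ feet of a spider are roots of $r$ edge-disjoint bundles. The three listed conditions hold for $i+1$.
\end{proof}

Suppose now that $F$ cuts $Y$ and $|F|\leq\ell^3|Y|$. Blocked sets have at most $J+1\leq\ell$ possible sizes. So there are $s\geq1$ disjoint blocked sets of a common size that together cover at least $|Y|/\ell$ vertices.

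\smallskip

{\bf Case 1: the common size is $N_j$.} Here $|F|\leq\ell^4sN_j$. Put $N=\lfloor N_j/Q\rfloor$. Since $2^j\leq2\tau$, we have $N\geq n^{2^{-j-1}}\geq\ell^{22}$. Moreover $|F|\leq\ell^7sN$. In each blocked set choose $Q$ disjoint $N$-subsets, and regard them as edgeless bundles of depth $0$. We have
\[
k(N)\leq j+2+2/\delta\leq j+20mr .
\]
By Claim~\ref{clm:grow}, one of the $s$ sets is not blocked, a contradiction.

\smallskip

{\bf Case 2: the common size is $1$.} Here $|F|\leq\ell^4s$. For each of the $s$ blocked vertices, fix $Q$ private bundles witnessing that it is blocked. Put $N=\lfloor M/(2Q)\rfloor$. Then $N\geq K^{24}/(5\ell)\geq\ell^{22}$.

We go through these vertices one at a time. We select a vertex if its $Q$ root sets have $N$-subsets that are disjoint from each other and from all subsets fixed earlier, and then we fix such subsets. Suppose that $s'$ vertices are selected, and let $Z$ be the union of the fixed subsets. Then $|Z|\leq s'M/2$.

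Every vertex that is not selected has a root set with more than $M/2$ elements in $Z$. Otherwise each of its root sets would have at least $M/2\geq QN$ elements outside $Z$, and the subsets could have been chosen greedily. Counting incidences between $Z$ and the root sets gives
\[
(s-s')M/2\leq\mu_L|Z|\leq\mu_Ls'M/2 .
\]
So $s'\geq s/(\mu_L+1)$. As $\mu_L/N=O(\ell^2)$, we obtain $s'N\geq s/\ell^3$, and hence $|F|\leq\ell^7s'N$.

Apply Claim~\ref{clm:grow} to the selected vertices, with the fixed subsets as root sets. We have
\[
L+k(N)\leq\log_2\ell+O(1)\leq\tau .
\]
So for some selected vertex $x$, the union of its $Q$ fixed bundles with $G^*-F$ is $(\{x\},\tau)$-good. This contradicts the choice of these bundles. Property (R) follows, and Lemma~\ref{lem:technical} is proved.\hfill$\Box$

\section{Breaker's strategy}\label{sec:breaker}

In this section Walker may make any number of steps up to $m$ in a move. Call a vertex $x$ of $G$ \emph{safe} if, for every $v\neq x$, at most $b$ edges occur as the last edge of a path of length at most $m$ from $v$ to $x$.

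\begin{lemma}\label{lem:safe}
If $G$ has at least $m+2$ safe vertices, then Breaker can isolate a vertex in Walker's graph.
\end{lemma}

\begin{proof}
After Walker's first move, Breaker fixes a safe vertex $x$ that she has not visited. Whenever it is his turn and she stands at $v$, he claims all free last edges of paths of length at most $m$ from $v$ to $x$. There are at most $b$ of them. As Walker has no edge at $x$, he then owns all these last edges.

If her next move reached $x$, her walk up to the first arrival at $x$ would contain such a path. She would then have used an edge of Breaker, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Put $c=(8m)^{-1/(mr)}$. Being safe is a decreasing property, so we may assume that $p=cp^*$. Then $\lambda:=\lambda(p)=\ell/(8m)$.

Suppose that $x$ is not safe. Then there are a vertex $v\neq x$ and $r$ neighbours of $x$ at distance at most $m-1$ from $v$ in the graph $G$ with $x$ removed. Join them to $v$ inside a breadth-first search tree of that graph. We obtain a tree with $e\leq r(m-1)$ edges that avoids $x$ and contains $r$ neighbours of $x$. If $e=r(m-1)$, then the $r$ paths from $v$ have length $m-1$ and meet only in $v$. In that case $G$ contains a spider with feet $(x,\ldots,x)$.

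The expected number of vertices $x$ that have such a tree with $e<r(m-1)$ is at most
\[
\sum_{e<r(m-1)}O(n^{e+2}p^{e+r})=O(n\lambda/d).
\]
By Markov's inequality, a.a.s.\ there are at most $n^{1-1/(3m)}$ of them.

Let $X_x$ count the spiders in $G$ with feet $(x,\ldots,x)$. Let $I_x$ be the indicator of $X_x\geq1$, and put $Y=\sum_x(1-I_x)$. By Harris's inequality,
\[
\Exp Y\geq n(1-p^{mr})^{n^{r(m-1)+1}}\geq ne^{-2\lambda}=n^{1-1/(4m)}.
\]
We bound the variance by a covariance comparison, as in Newman~\cite{Newman}. Both $I_x$ and $X_x-I_x$ are increasing functions of $G$. So Harris's inequality gives $\Cov(I_x,I_y)\leq\Cov(X_x,X_y)$ for all $x$ and $y$. The set $\{(x,\ldots,x):x\in V\}$ is spread, and therefore Claim~\ref{clm:overlap} yields
\[
\Var Y\leq\Var\Big(\sum_xX_x\Big)=O(n\lambda)=o\big((\Exp Y)^2\big).
\]
By Chebyshev's inequality, a.a.s.\ $Y\geq n^{1-1/(4m)}/2$. Hence a.a.s.\ at least
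\[
n^{1-1/(4m)}/2-n^{1-1/(3m)}\geq m+2
\]
vertices are safe, and Lemma~\ref{lem:safe} applies.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

{\bf The constant factor.} The constants in Theorem~\ref{thm:main} are far apart. Our strategy for Breaker only uses vertices that are safe from the start, although he could also make vertices safe by destroying their theta graphs during the game. A sharp result would have to weigh this against the time Walker spends travelling.

\begin{prob}
Is there a constant $c_{m,b}$ such that the $(m:b)$ Walker-Breaker connectivity and Hamiltonicity games on $G_{n,p}$ have a sharp threshold at $c_{m,b}\,p^*_{m,b}$?
\end{prob}

\medskip

{\bf Connector-Breaker games.} Connector can imitate Walker, so Theorem~\ref{thm:main}(b) holds for her too. In particular, the upper bound $n^{-2/3+\eps}$ of~\cite{CKM} for the $(2:2)$ connectivity game improves to $O(n^{-2/3}(\ln n)^{1/6})$. Lemma~\ref{lem:safe} does not carry over, since Connector may continue from any vertex of her graph.

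\begin{prob}
Does the $(2:2)$ Connector-Breaker connectivity game on $G_{n,p}$ have threshold $\Theta(n^{-2/3})$?
\end{prob}

By Theorem~\ref{thm:main}(a), a positive answer would show that the thresholds for Connector and Walker have different orders of magnitude.

\end{document}
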